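# Recovering the stealthy gap and the hyperuniformity exponent from spatially truncated samples

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine what an observation window of linear size $L$ reveals about the small-wavenumber behavior of a disordered system in $d$ dimensions. For class I hyperuniform systems, we prove that the usual structure factor of a cubic crop tends to a flat plateau $b/L$ at the lowest allowed wavenumbers, rather than to a $k^2$ law. We then introduce the compatible gap $K_R$, defined by a ratio of variances minimized over weights in a ball of radius $R$. We prove that it is the largest stealthy gap consistent with the pair correlations in that ball. If $S(k)\sim k^\alpha$, then $RK_R$ converges to the first zero of the Bessel function of order $(d+\alpha)/2-1$, which identifies $\alpha$ however large it is. For stealthy systems, $K_R$ exceeds the true gap by only $O(L^{-2})$, a full power of $L$ below the spacing of the reciprocal-space grid. An explicit scan attains this accuracy from a single crop under a non-degeneracy condition on the fluctuations. A matching lower bound, realized by Gaussian fields, shows that the rate $L^{-2}$ is optimal.

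## I. INTRODUCTION

Hyperuniform systems are many-body systems whose density fluctuations are anomalously small at long wavelengths.[1,2] Disordered examples range from photoreceptor mosaics[3] to photonic band-gap materials.[4] They are characterized through the structure factor, which typically obeys

$$S(k)\sim k^\alpha\qquad(k\to0).\tag{1}$$

The cases $\alpha>1$, $\alpha=1$, and $0<\alpha<1$ define classes I, II, and III. Stealthy systems are the extreme members of class I, with $S(k)=0$ for all $0<k<K$.[5] For them, the quantity to be measured is the gap $K$.

Experiments observe only a finite part of a system. Liu *et al.*[6] studied this problem by cropping two-dimensional configurations at random. They reported that the fitted class survives cropping, that exponents above 1 are underestimated, and that stealthy systems appear to have $\alpha\approx2$. They attributed the last effect to a dominant quadratic leakage term. Jiao[7] argued that this term is universal and that the true exponent reappears for $k\gg1/L$. A later protocol combines three fits into an effective finite-size exponent.[8] None of these procedures recovers $K$.

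In spatial statistics, smooth tapers are used to reduce leakage.[9,10] Mastrilli, Błaszczyszyn, and Lavancier[11] gave a consistent multiscale estimator of a finite $\alpha$, and tests of hyperuniformity are available.[12,13] A tapered spectrum, however, blurs the edge of a gap over a width of order $1/L$. We know of no earlier estimator of $K$ from a cropped pattern with a proven rate, and of no lower bound for this problem.

In this paper, we solve the truncation problem in terms of one quantity, the compatible gap. It yields $\alpha$ for power-law spectra and $K$ for stealthy spectra. Our main result is that a crop locates $K$ to order $L^{-2}$ and that this order is optimal.

Several ingredients have precedents. The failure of the untapered periodogram is known for overdifferenced time series,[14] and $1/L$ boundary corrections are known for liquid slabs.[15] Our duality argument follows Krein's method for extending positive-definite functions.[16] Bessel zeros solve the corresponding extremal problems for pure power weights[17,18] and govern hard-edge limits for orthogonal polynomials.[19] Quadratic convergence at a spectral edge is familiar from the Lanczos algorithm.[20]

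Section II defines the systems and the statistics. Section III A treats the standard protocol, Secs. III B and III C treat the compatible gap, and Secs. III D and III E treat finite data. Section IV gives conclusions, and the Appendix contains the proofs. All results are analytical.

## II. METHODS

### A. Systems and spectra

We consider statistically homogeneous point patterns in $\mathbb R^d$ with finite local second moments and unit number density. For a weight function $f$, let $N[f]=\sum_{\boldsymbol x}f(\boldsymbol x)$, summed over the points. We also allow homogeneous scalar fields, for which $N[f]$ is the integral of $f$ against the field.

The structure factor, with forward scattering removed, may be anisotropic and may contain Bragg peaks. We denote its angular average by $\bar S(k)$ and define the *radial spectrum* $\mu$ by

$$\mu([0,k])=\frac1{(2\pi)^d}\int_{|\boldsymbol q|\le k}S(\boldsymbol q)\,d\boldsymbol q\le c_0(1+k)^d.\tag{2}$$

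The growth bound is automatic for point patterns and is assumed for fields. We take $\mu\neq0$. The *gap* $K\ge0$ is the lowest point of the support of $\mu$.

If $f$ is real and radial, with Fourier transform $F(|\boldsymbol q|)$, then

$$\operatorname{Var}N[f]=\int F^2\,d\mu,\qquad\langle|N[\nabla f]|^2\rangle=\int k^2F^2\,d\mu.\tag{3}$$

We write $j_{\nu,1}<j_{\nu,2}<\cdots$ for the positive zeros of the Bessel function $J_\nu$, and $j_\nu=j_{\nu,1}$. The letters $c$ and $C$ denote positive constants that do not depend on the crop size.

### B. Definition of the compatible gap

A cubic crop of side $L$ contains a ball $B_R$ of radius $R=L/2$. We define

$$K_R^2=\inf_f\frac{\langle|N[\nabla f]|^2\rangle}{\operatorname{Var}N[f]},\tag{4}$$

where $f$ ranges over smooth real radial functions supported inside $B_R$ with nonzero variance. Only points in the crop enter. No periodic boundary conditions, rescaling, or binning are used.

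### C. Definition of the single-crop scan

For a trial gap $\kappa>0$ and an integer $n\ge2$, we use the generalized Kaiser–Bessel window

$$f_\kappa(\boldsymbol x)=\frac1{(2\pi)^{d/2}R^d}\left(\frac y{\kappa R}\right)^nI_n(\kappa Ry),\qquad y=\sqrt{1-|\boldsymbol x|^2/R^2},\tag{5}$$

set to zero outside $B_R$. Here, $I_n$ is the modified Bessel function. The Fourier transform of this window is[21]

$$\Omega\big(R\sqrt{k^2-\kappa^2}\big),\qquad\Omega(z)=J_\gamma(z)/z^\gamma,\qquad\gamma=n+d/2.\tag{6}$$

It is bounded for $k\ge\kappa$ and grows exponentially as $k$ falls below $\kappa$.

Let $\boldsymbol Y_\kappa=N[\nabla f_\kappa]$ and $V_\kappa=\langle|\boldsymbol Y_\kappa|^2\rangle$. The vector $\boldsymbol Y_\kappa$ has mean zero, so no background has to be subtracted. Given a threshold $T$, the estimate $\hat K$ is the first value on the grid $\kappa^2=1/R^2,2/R^2,\ldots$ at which $|\boldsymbol Y_\kappa|>T$.

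### D. Determining the exponent $\alpha$

With finite data, we fix an $M$-dimensional space $\mathcal V$ of smooth real radial functions supported inside $B_1$ and dilate it to $B_R$. Restricting Eq. (4) to this space defines $K_{\mathcal V,R}$, whose square is the lowest eigenvalue of an $M\times M$ generalized eigenproblem. Replacing the numerator and denominator by the sample mean and sample variance over $N_c$ independent crops defines $\hat K_{\mathcal V,R}$.

The exponent is obtained by solving $R^2\hat K_{\mathcal V,R}^2=\Lambda_{\mathcal V}(\nu)$ for $\nu$, where

$$\Lambda_{\mathcal V}(\nu)=\min_{0\ne f\in\mathcal V}\frac{\int_0^\infty x^{2\nu+3}F(x)^2\,dx}{\int_0^\infty x^{2\nu+1}F(x)^2\,dx},\qquad\alpha=2\nu+2-d.\tag{7}$$

## III. RESULTS

### A. Truncation effects in the standard structure factor

Let $S_L(\boldsymbol k)=L^{-d}\langle|\sum_{\boldsymbol x}e^{-i\boldsymbol k\cdot\boldsymbol x}|^2\rangle$, where the sum runs over a cubic crop and $\boldsymbol k\in(2\pi/L)\mathbb Z^d$ is nonzero. This is the quantity analyzed in the Appendix of Ref. 6.

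**Theorem 1.** *Let $S$ be isotropic, bounded, and continuous almost everywhere, with $S(q)\le Cq^\alpha$ for some $\alpha>1$. Along any sequence of allowed wavevectors with $L\to\infty$ and $L|\boldsymbol k|^\alpha\to0$,*

$$L\,S_L(\boldsymbol k)\to b=\frac{2d}\pi\int_0^\infty\frac{S(q)}{q^2}\,dq.\tag{8}$$

*For stealthy systems, it suffices that $\boldsymbol k\to0$.*

For example, the planar Gaussian pair-statistics system, $S(k)=1-e^{-k^2/4\pi}$, has $b=2/\pi$.

The limit does not depend on $\boldsymbol k$, and the number of radial bins on the plateau diverges with $L$. Hence the log–log slope over any fixed number of lowest bins tends to **zero** for all these class I systems. Binning cannot change this, since it only averages plateau values.

For large crops, the constant leakage term therefore dominates the quadratic one, contrary to the explanations in Refs. 6 and 7. The condition $k\gg1/L$ is also insufficient to restore the true exponent. A fit over a fixed range of $k$ can still give a slope above 1, because it includes wavenumbers beyond the plateau.

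### B. The largest gap compatible with a crop

We call a radial spectrum $\mu'$ *compatible* with $\mu$ on $B_R$ if the two give the same angularly averaged covariance at all separations $r<2R$. For point patterns, this information consists of the density and $g_2(r)$ for $r<2R$.

**Theorem 2.** *For every $\mu$ and every $R>0$, $K_R$ is the largest gap of any radial spectrum compatible with $\mu$ on $B_R$, and this maximum is attained. Moreover, $K_R$ decreases to $K$ as $R\to\infty$.*

Thus, $K_R$ is the best upper bound on the gap that follows from these correlations and the positivity of the spectrum. The extremal spectrum is realized by an isotropic Gaussian field. We do not claim that a point pattern realizes it.

### C. Crop-size ($R$) dependence

We say that the spectrum has an *edge of order $\nu$* if $\mu$ has a density near $K$ and one of the following holds, with $A>0$:

(i) $K=0$ and $\bar S(k)=Ak^\alpha[1+o(1)]$ as $k\to0$, where $\alpha>-d$. Then $\nu=(d+\alpha)/2-1$.

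(ii) $K>0$ and $\bar S(k)=A(k-K)^p[1+o(1)]$ as $k\downarrow K$, where $p>-1$. Then $\nu=p$.

A jump at the edge of a stealthy gap corresponds to $p=0$.

**Theorem 3.** *Suppose that the spectrum has an edge of order $\nu$. Suppose also that, for every $\epsilon>0$, the diffuse part of $\bar S$ is bounded below by a positive constant on $k\ge K+\epsilon$. Then*

$$K_R^2=K^2+\frac{j_\nu^2}{R^2}\,[1+o(1)]\qquad(R\to\infty).\tag{9}$$

*If the $o(1)$ term is $O(k^2)$ in case (i), or $O(k-K)$ in case (ii), then the $o(1)$ term in Eq. (9) is $O(1/R)$.*

Since $j_\nu$ increases strictly and without bound, the limit of $RK_R$ determines $\alpha$. For the ideal gas, $K_R^2$ is the lowest Dirichlet eigenvalue of the ball. A hyperuniform system behaves as though that ball had dimension $d+\alpha$.

Table I lists the planar values. Because $j_{1/2}=\pi$, class I in two dimensions corresponds asymptotically to a compatible gap larger than the smallest allowed wavenumber, $2\pi/L$.

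**TABLE I.** Limits of $RK_R$ in two dimensions, from Eq. (9).

| System | $\alpha$ | $\lim RK_R$ |
|---|---|---|
| Nonhyperuniform | $0$ | $2.405$ |
| Class III | $0<\alpha<1$ | between $2.405$ and $\pi$ |
| Class II | $1$ | $\pi$ |
| Class I | $2$ | $3.832$ |
| Class I | $3$ | $4.493$ |
| Stealthy | $\infty$ | diverges as $KR$ |

For stealthy systems, Eq. (9) gives $K_R-K\simeq j_p^2/(2KR^2)$. In two dimensions, there is also a bound for every crop size. If $S_-\le\bar S(k)\le S_+$ for all $k>K$, with $S_->0$, then

$$\frac{S_-}{S_+}\frac{j_0^2}{R^2}\le K_R^2-K^2\le\frac{S_+}{S_-}\frac{j_0^2}{R^2}.\tag{10}$$

As an illustration, consider the 100-particle crops of Ref. 6 with an idealized step spectrum, for which Eq. (10) is an equality. The stealthiness parameter is $\chi=K^2/16\pi$.[5] For $\chi=0.20$ and $0.49$, $K_R$ exceeds $K$ by $1.1\%$ and $0.5\%$, whereas the grid spacing $2\pi/L$ is $20\%$ and $13\%$ of $K$.

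### D. The stealthy gap from a single crop

Theorems 2 and 3 concern ensemble averages. We now show that one crop achieves the same order of accuracy. In place of an asymptotic edge law, we require only that $K>0$ and

$$c_1s^{p+1}\le\mu\{k:k^2\le K^2+s\}\le c_2s^{p+1}\qquad(0<s\le s_0),\tag{11}$$

for some $p>-1$. The chance that a single sum is accidentally small is measured by

$$\varphi(\epsilon)=\sup_{K<\kappa\le2K}\operatorname{Prob}\{|\boldsymbol Y_\kappa|\le\epsilon V_\kappa^{1/2}\}.\tag{12}$$

**Theorem 4.** *Assume Eq. (11), and fix an integer $n>p+2$. There is a constant $C$ such that, for all $u\ge2$ and $R\ge C\ln u$, the scan with threshold $T=uR^{-p-1}$ satisfies*

$$\operatorname{Prob}\left\{0<\hat K^2-K^2\le\frac{C(\ln u)^2}{R^2}\right\}\ge1-\frac C{u^2}-\varphi(1/u).\tag{13}$$

*The constant depends only on $d,n,p,c_0,c_1,c_2,s_0$, and positive upper and lower bounds on $K$.*

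No mixing, isotropy, or smoothness of $S$ is assumed. If $\varphi(\epsilon)\to0$ as $\epsilon\to0$, uniformly in large $R$, then $\hat K-K=O(L^{-2})$ at any fixed confidence level. For Gaussian fields, $\varphi(\epsilon)\le\sqrt d\,\epsilon$.

Two variants are useful. First, if only an upper bound on $p$ is known, one may take $T=R$. This corresponds to $u=R^{p+2}$ and costs a factor $(\ln R)^2$.

Second, a fourth-moment bound can replace $\varphi$ when several crops are available. Suppose that $\langle|\boldsymbol Y_\kappa|^4\rangle\le c_4V_\kappa^2$ for $K<\kappa\le2K$, and scan the largest $|\boldsymbol Y_\kappa|$ among $N_c$ independent crops. The failure probability in Eq. (13) is then at most $CN_c/u^2+[1-9/(16c_4)]^{N_c}$.

The next result shows that the rate cannot be improved for a jump edge.

**Theorem 5.** *Let $d\ge2$ and $K>0$. For every $R\ge1$, there are two isotropic Gaussian fields with gaps*

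$$K\qquad\text{and}\qquad K'=\sqrt{K^2+j_0^2/(4R^2)}\tag{14}$$

*whose restrictions to $B_R$ have exactly the same distribution. Both satisfy Eq. (2), and both satisfy Eq. (11) at their own gaps with $p=0$, with constants independent of $R$.*

*Consequently, every estimator of the squared gap errs by at least $j_0^2/(8R^2)$, with probability at least $1/2$, for one of the two fields. This remains true for any number of independent crops.*

A cube of side $L$ fits in a ball of radius $\sqrt d\,L$, so the same order holds for cubic crops. Together, Theorems 4 and 5 identify $L^{-2}$ as the minimax rate over systems that obey Eqs. (2) and (11) with $p=0$ and $\varphi(\epsilon)\le\sqrt d\,\epsilon$, for fixed, sufficiently wide constants. Faster rates require additional information, such as the edge smoothness used in the last part of Theorem 3.

### E. The exponent from finitely many crops

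**Proposition 6.** *In case (i) of Sec. III C, $R^2K_{\mathcal V,R}^2\to\Lambda_{\mathcal V}(\nu)$ as $R\to\infty$, and $\Lambda_{\mathcal V}$ is continuous and strictly increasing.*

*Suppose further that $\langle X^4\rangle\le c_4\langle X^2\rangle^2$ for $X=N[f]-\langle N[f]\rangle$ and for $X=|N[\nabla f]|$, for every $f$ in the dilated trial space. Then, for $0<\epsilon<1$, with probability at least $1-7c_4M^2/(N_c\epsilon^2)$,*

$$\frac{1-\epsilon}{1+\epsilon}\le\frac{\hat K_{\mathcal V,R}^2}{K_{\mathcal V,R}^2}\le\frac{1+\epsilon}{1-\epsilon}.\tag{15}$$

The procedure of Sec. II D is therefore consistent as $R,N_c\to\infty$ with $c_4$ bounded, for every $\alpha$ and every fixed trial space. The lower bound on $\bar S$ in Theorem 3 is not needed here. We do not claim that this estimator has a smaller sampling variance than that of Ref. 11.

## IV. CONCLUSIONS AND DISCUSSION

We have characterized the effect of spatial truncation on the measurement of hyperuniformity, with three conclusions.

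First, the standard cropped structure factor loses class I scaling at its lowest wavenumbers. It develops the plateau in Eq. (8), which binning cannot remove.

Second, the lost information is still present in the crop. The compatible gap is the sharp upper bound on the stealthy gap given the observed radial pair correlations, and its dependence on $R$ determines every power-law exponent.

Third, a stealthy system can be assigned its actual gap instead of an apparent exponent. One crop determines this gap to order $L^{-2}$ under the conditions of Theorem 4, and that order is optimal.

In practice, we suggest evaluating the ratio in Eq. (4) for several radii. A constant $RK_R$ indicates a power law, whereas a positive intercept of $K_R^2$ plotted against $R^{-2}$ indicates a gap. Like any finite-window inference, this extrapolation presumes that the asymptotic regime has been reached.

Two questions remain open. We have not proved the condition on $\varphi$, or its fourth-moment alternative, for collective-coordinate ground states. Also, Theorem 5 is realized by Gaussian fields, so an estimator designed only for point patterns might gain by using higher-order correlations. Numerical tests on small experimental samples are a further natural step.

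## APPENDIX: PROOFS OF THE RESULTS

### 1. Preliminaries

Let $\mathcal P_R$ be the set of even entire functions of exponential type less than $R$ that are real and rapidly decreasing on the real axis. By the Paley–Wiener theorem, these are exactly the Fourier profiles of smooth real radial functions supported inside $B_R$. Hence

$$K_R^2=\inf_{F\in\mathcal P_R}\frac{\int k^2F^2\,d\mu}{\int F^2\,d\mu},\tag{A1}$$

and compatibility means that $\int\Phi\,d\mu'=\int\Phi\,d\mu$ for all $\Phi\in\mathcal P_{2R}$.

An even entire function is an entire function of $k^2$. For any $a\ge0$, the substitution $k^2=t^2+a^2$ therefore maps $\mathcal P_R$ bijectively onto itself, since it preserves type, reality, and decay. Let $\mu_e$ be the image of $\mu$ under $t=\sqrt{k^2-K^2}$. Then

$$K_R^2-K^2=\inf_{G\in\mathcal P_R}\frac{\int t^2G^2\,d\mu_e}{\int G^2\,d\mu_e}.\tag{A2}$$

We fix $B\in\mathcal P_1$ with $B(0)=1$ and $|B|\le1$ on the real axis, for example the transform of a normalized, nonnegative, even bump function. We use two published theorems.

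*Bessel quadrature.*[22,23] Let $\nu>-1$ and $\tau>0$. Let $\Phi$ be even and entire, of type at most $2\tau$, and $O(|t|^{-2\nu-2-\epsilon})$ on the real axis for some $\epsilon>0$. Then

$$\int_0^\infty\Phi(t)\,t^{2\nu+1}dt=\tau^{-2\nu-2}\sum_{i\ge1}\omega_i\,\Phi(j_{\nu,i}/\tau),\qquad\omega_i=\frac{2j_{\nu,i}^{2\nu}}{J_{\nu+1}(j_{\nu,i})^2}.\tag{A3}$$

*Fejér–Riesz–Akhiezer factorization.*[24] An entire function of type $2\tau$ that is bounded and nonnegative on the real axis equals $|P|^2$ there, for some entire $P$ of type $\tau$.

Since the weights $\omega_i$ are positive, Eq. (A3) gives

$$\int_0^\infty\left(t^2-\frac{j_\nu^2}{\tau^2}\right)G^2\,t^{2\nu+1}dt\ge0\qquad(G\in\mathcal P_\tau).\tag{A4}$$

The function $\Psi(x)=J_\nu(x)/[x^\nu(j_\nu^2-x^2)]$ is even and entire of type 1, and $|\Psi(x)|\le C(1+x)^{-\nu-5/2}$ for $x\ge0$. The product $(x^2-j_\nu^2)\Psi^2$ vanishes at every node of Eq. (A3) with $\tau=1$, so

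$$\int_0^\infty x^{2\nu+3}\Psi^2dx=j_\nu^2\int_0^\infty x^{2\nu+1}\Psi^2dx.\tag{A5}$$

### 2. Proof of Theorem 1

At a nonzero allowed wavevector, the Fourier sum has mean zero. Its variance formula gives $S_L(\boldsymbol k)=\langle S(|\boldsymbol Q|)\rangle$, where the components $Q_i$ are independent with probability densities

$$\frac2{\pi L}\,\frac{\sin^2(Lq/2)}{(q-k_i)^2}.$$

Here, we used $Lk_i\in2\pi\mathbb Z$. Split the average according to which $|Q_i|$ is largest. The $i$th contribution to $LS_L$ is

$$\frac2\pi\int_{\mathbb R}\frac{\sin^2(Lq/2)}{(q-k_i)^2}\,G_L(q)\,dq,\tag{A6}$$

where $G_L(q)$ is the average of $S(|\boldsymbol Q|)\,\mathbf 1\{|Q_l|<|q|\text{ for all }l\ne i\}$ with $Q_i$ fixed at $q$. We have $G_L(q)\le C\min(1,|q|^\alpha)$. The other components tend to zero in probability, so $G_L(q)\to S(|q|)$ almost everywhere.

The region $|q|\le2|\boldsymbol k|$ contributes at most $CL|\boldsymbol k|^\alpha\to0$. For a stealthy system, it contributes nothing once $2\sqrt d\,|\boldsymbol k|<K$.

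Outside this region, $G_L(q)/(q-k_i)^2\le C\min(1,|q|^\alpha)/q^2$, which is integrable because $\alpha>1$. The ratio, restricted to $|q|>2|\boldsymbol k|$, thus converges to $S(|q|)/q^2$ in $L^1$. By the Riemann–Lebesgue lemma, $\sin^2$ may be replaced by $1/2$. Summing over $i$ gives Eq. (8). ∎

### 3. Proof of Theorem 2

If $F\in\mathcal P_R$, then $F^2$ and $k^2F^2$ belong to $\mathcal P_{2R}$. A compatible spectrum therefore has the same value of Eq. (A1), and its gap cannot exceed that value.

To construct a spectrum with gap $K_R$, we first show that

$$\Theta\in\mathcal P_{2R},\quad\Theta\ge0\text{ on }[K_R,\infty)\quad\Longrightarrow\quad\int\Theta\,d\mu\ge0.\tag{A7}$$

As a function of $t=\sqrt{k^2-K_R^2}$, $\Theta$ is even and nonnegative on the real axis. It thus equals $|P(t)|^2$, with $P$ of type less than $R$. Write $P=P_0+tP_1$ with $P_0$ and $P_1$ even and entire. Averaging over $\pm t$ gives $\Theta=|P_0|^2+t^2|P_1|^2$.

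Separating real and imaginary parts and returning to the variable $k$ yields

$$\Theta=F_1^2+F_2^2+(k^2-K_R^2)(F_3^2+F_4^2),\qquad F_i\in\mathcal P_R.$$

By analyticity, this identity holds for all $k$. Equation (A1) then proves Eq. (A7).

Next, choose $0<a<2R/d$ and let

$$D(k)=\left[\frac1{k^2}\left(1-\frac{\sin ak}{ak}\right)\right]^d.$$

This function is even, entire of type less than $2R$, and comparable to $(1+k)^{-2d}$ for $k\ge0$. It is $\mu$-integrable by Eq. (2). Equation (A7) extends to all $\Theta\in\mathcal P_{2R}+\mathbb RD$: apply it to $\Theta(k)B(\epsilon k)^2$ and let $\epsilon\to0$.

The quotients $\Theta/D$ form a space of continuous functions on the compact interval $[K_R,\infty]$, and this space contains the constants. On it, $\Theta/D\mapsto\int\Theta\,d\mu$ is a positive linear functional. By the Hahn–Banach and Riesz theorems, it is represented by a finite positive measure $\sigma$ on $[K_R,\infty]$.

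Define $d\mu'=d\sigma/D$ on $[K_R,\infty)$. For $\Phi\in\mathcal P_{2R}$, the quotient $\Phi/D$ vanishes at infinity, so $\int\Phi\,d\mu'=\int\Phi\,d\mu$. Taking $\Phi=B(\epsilon k)^2$ for small $\epsilon$ shows that $\mu'$ has the growth in Eq. (2). Hence $\mu'$ is compatible with $\mu$. Its gap is at least $K_R$, and so equals $K_R$.

Finally, $K_R\ge K$ is nonincreasing in $R$. Even bump functions concentrated near $\pm K$ bring the ratio in Eq. (A1) arbitrarily close to $K^2$. Since $\bigcup_R\mathcal P_R$ is dense in the real even Schwartz functions, $K_R\to K$. ∎

### 4. Proof of Theorem 3 and Eq. (10)

We use $k\,dk=t\,dt$ and $k-K=t^2/(k+K)$. After multiplication by a constant, both cases give

$$d\mu_e=g(t)\,t^{2\nu+1}dt\quad(0\le t<t_0),\qquad g(t)\to1\quad(t\to0),$$

with $g$ bounded. Under the stronger hypothesis, $g=1+O(t^2)$. In addition, for each $t_1>0$, there is a $c>0$ such that $d\mu_e\ge c\,dt$ on $[t_1,\infty)$.

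*Upper bound.* Put $\tau=R-1$ and $G(t)=\Psi(\tau t)B(t)$, which lies in $\mathcal P_R$. For $l=0,1$,

$$\tau^{2\nu+2+2l}\int t^{2l}G^2\,d\mu_e=\int_0^{\tau t_0}x^{2\nu+1+2l}\,\Psi(x)^2\,(gB^2)(x/\tau)\,dx+O(1/\tau).\tag{A8}$$

The error term is the contribution of $t\ge t_0$, bounded using the decay of $\Psi$ and $B$. The function $x^{2\nu+1+2l}\Psi^2$ is integrable and is $O(x^{-2})$ at infinity. The right-hand side therefore tends to $\int_0^\infty x^{2\nu+1+2l}\Psi^2dx$. If $g=1+O(t^2)$, the error is $O(1/\tau)$. Equations (A2) and (A5) give the required upper bound.

*Lower bound.* Fix $0<\eta<1$ and an integer $m\ge\nu+1$, and let $H(t)=[\sin(at)/(at)]^m$. For a sufficiently large $a$, independent of $R$,

$$d\mu_e\ge(1-\eta)H^2t^{2\nu+1}dt\qquad\text{on }(0,\infty).\tag{A9}$$

To see this, choose $t_1<t_0$ such that $g\ge1-\eta$ on $(0,t_1)$, where $H^2\le1$ suffices. For $t\ge t_1$, we have $H^2t^{2\nu+1}\le a^{-2m}t_1^{2\nu+1-2m}$, which is below $c$ for large $a$.

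If $g=1+O(t^2)$, we may take $\eta=0$. Indeed, suppose that $g\ge1-Ct^2\ge1/2$ on $(0,t_1)$. Then $H^2\le(1+a^2t^2/3)^{-1}\le1-Ct^2$ on this interval once $a^2\ge6C$.

For large $R$, set

$$\lambda=\frac{j_\nu^2}{(R+ma)^2},\qquad\theta=\sup_{0<t\le j_\nu/R}\frac{g(t)}{H(t)^2},\qquad\lambda'=\frac{1-\eta}\theta\,\lambda.$$

Then $\theta\ge1$ and $\theta\to1$. Under the stronger hypothesis, $\theta=1+O(R^{-2})$. We claim that

$$(t^2-\lambda')\,d\mu_e\ge(1-\eta)(t^2-\lambda)H^2t^{2\nu+1}dt.\tag{A10}$$

Where $t^2\ge\lambda'$, this follows from Eq. (A9) and $\lambda'\le\lambda$. Where $t^2<\lambda'$, we have $g\le\theta H^2$. The left-hand side is then at least $[\theta t^2-(1-\eta)\lambda]H^2t^{2\nu+1}dt$, and the claim follows from $\theta\ge1-\eta$.

Multiply Eq. (A10) by $G^2$, with $G\in\mathcal P_R$, and integrate. Since $GH\in\mathcal P_{R+ma}$, the right-hand side is nonnegative by Eq. (A4). Hence $K_R^2-K^2\ge\lambda'$. Letting $R\to\infty$ and then $\eta\to0$ proves Eq. (9). The choice $\eta=0$ gives the $O(1/R)$ error. ∎

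For Eq. (10), note that $d\mu_e=\bar S\,t\,dt/2\pi$ when $d=2$. For constant $\bar S$, the infimum in Eq. (A2) is exactly $j_0^2/R^2$. The lower bound is Eq. (A4), and the upper bound follows from $G=\Psi((R-\epsilon)t)B(\epsilon t)$ as $\epsilon\to0$. Bounding $\bar S$ separately in the numerator and denominator gives Eq. (10).

### 5. Proof of Theorem 4

By Eqs. (3) and (6), $V_\kappa=\int k^2\,\Omega(R\sqrt{k^2-\kappa^2})^2\,d\mu$. Write $s=k^2-K^2$, which is nonnegative on the support of $\mu$.

*The scan does not stop early.* For real $z$, $\Omega(z)^2\le C(1+z^2)^{-\gamma-1/2}$. At the grid points with $\kappa\le K$, we have $z^2=R^2s+R^2(K^2-\kappa^2)$. The values of the last term are nonnegative and spaced by 1. Summing over these grid points gives

$$\sum_{\kappa\le K}V_\kappa\le C\int k^2(1+R^2s)^{-\beta}d\mu,\qquad\beta=n+\frac{d-1}2.\tag{A11}$$

For $s\le s_0$, split the integral at $s=2^iR^{-2}$. By Eq. (11), this part is at most

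$$C\sum_{i\ge0}2^{-i\beta}(2^iR^{-2})^{p+1}\le CR^{-2p-2},$$

because $\beta>p+1$. For $s>s_0$, the integral is at most $CR^{-2\beta}\int k^{2-2\beta}d\mu$. This is also $O(R^{-2p-2})$, by Eq. (2) and $2\beta-2>d$.

Markov's inequality and a union bound now give

$$\operatorname{Prob}\{\hat K\le K\}\le T^{-2}\sum_{\kappa\le K}V_\kappa\le C/u^2.\tag{A12}$$

*The scan does not stop late.* The function $\Omega(iv)=I_\gamma(v)/v^\gamma$ is increasing for $v\ge0$ and is at least $ce^{v/2}$. Given $v>0$, choose the grid point $\kappa_*$ with

$$v^2+1\le R^2(\kappa_*^2-K^2)<v^2+2.$$

For $s\le R^{-2}$, the argument of $\Omega$ is imaginary with modulus at least $v$. If $R^{-2}\le s_0$, Eq. (11) therefore gives

$$V_{\kappa_*}\ge cK^2e^vR^{-2p-2}.\tag{A13}$$

Take $v=4\ln u+C$, so that $V_{\kappa_*}^{1/2}\ge uT$. The condition $R\ge C\ln u$ ensures that $R^{-2}\le s_0$ and $\kappa_*\le2K$. Then

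$$\operatorname{Prob}\{\hat K>\kappa_*\}\le\operatorname{Prob}\{|\boldsymbol Y_{\kappa_*}|\le T\}\le\varphi(1/u).$$

Since $\kappa_*^2-K^2\le C(\ln u)^2/R^2$, Eq. (13) follows. ∎

For a Gaussian field, some component of $\boldsymbol Y_\kappa$ has variance at least $V_\kappa/d$, which gives $\varphi(\epsilon)\le\sqrt d\,\epsilon$. For $N_c$ independent crops, Eq. (A12) acquires a factor $N_c$. In each crop, the Paley–Zygmund inequality gives $|\boldsymbol Y_{\kappa_*}|>V_{\kappa_*}^{1/2}/2\ge T$ with probability at least $9/(16c_4)$. This proves the stated variant.

### 6. Proof of Theorem 5

In the variable $t=\sqrt{k^2-K^2}$, define

$$d\mu_e=t\,dt,\qquad\mu_e'=\frac1R\int_R^{2R}\tau^{-2}\sum_{i\ge1}\omega_i\,\delta_{j_{0,i}/\tau}\,d\tau,\tag{A14}$$

where $\omega_i$ are the weights in Eq. (A3) for $\nu=0$. For $\Phi\in\mathcal P_{2R}$, the quadrature is exact for every $\tau\ge R$. The corresponding radial spectra $\mu$ and $\mu'$ are therefore compatible on $B_R$.

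The centered isotropic Gaussian fields with these spectra have equal covariances at separations below $2R$. They thus have equal distributions in $B_R$. The support of $\mu_e'$ starts at $t=j_0/(2R)$, which gives Eq. (14).

The first spectrum obeys Eq. (11) with mass $s/2$. For the second, rescaling $\tau$ gives $\mu_e'([0,t])=R^{-2}Z(Rt)$, where

$$Z(x)=\int_1^2\tau^{-2}\sum_{j_{0,i}\le\tau x}\omega_i\,d\tau.$$

The function $Z$ is continuous and nondecreasing. It vanishes for $x\le j_0/2$ and equals $\omega_1(x/j_0-1/2)$ just above that point. It is comparable to $x^2$ at infinity, because $j_{0,i}\sim\pi i$ and $\omega_i\sim\pi j_{0,i}$.

It follows that $Z(\sqrt{j_0^2/4+s})$ lies between two positive multiples of $s$ for all $s>0$. Hence

$$\mu'\{k:k^2\le K'^2+s\}=R^{-2}Z\Big(\sqrt{j_0^2/4+R^2s}\Big)$$

lies between the same multiples of $s$. This proves Eq. (11) uniformly in $R$, and also Eq. (2) for $d\ge2$.

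An estimator has the same distribution under both fields, for any number of independent crops. It cannot lie within a distance less than $j_0^2/(8R^2)$ of both $K^2$ and $K'^2$. One of these two events therefore has probability at most $1/2$. ∎

### 7. Proof of Proposition 6

Let $F$ and $G$ be profiles from $\mathcal V$, and let $l=0,1$. Dominated convergence near $k=0$ and rapid decay elsewhere give

$$R^{2\nu+2+2l}\int k^{2l}F(Rk)G(Rk)\,d\mu\to A'\int_0^\infty x^{2\nu+1+2l}FG\,dx,$$

with one constant $A'>0$. The limiting matrices are positive definite, so the lowest generalized eigenvalue converges to $\Lambda_{\mathcal V}(\nu)$.

For $F\neq0$, the function $\nu\mapsto\ln\int_0^\infty x^{2\nu+1}F^2dx$ is strictly convex. Its increment from $\nu$ to $\nu+1$, which is the logarithm of the ratio in Eq. (7), is thus strictly increasing. Minimizing over the compact unit sphere of $\mathcal V$ preserves strict monotonicity and continuity.

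For Eq. (15), choose a basis in which the population numerator matrix is the identity. By the fourth-moment bound and the Cauchy–Schwarz inequality, each entry of the sample matrix has variance at most $c_4/N_c$. The operator-norm error therefore exceeds $\epsilon$ with probability at most $c_4M^2/(N_c\epsilon^2)$.

For the denominator, choose a basis in which the population covariance is the identity. The second-moment matrix of the exactly centered sums has error above $\epsilon/2$ with probability at most $4c_4M^2/(N_c\epsilon^2)$. Centering at the sample mean subtracts a matrix whose expected norm is $M/N_c$. That norm exceeds $\epsilon/2$ with probability at most $2M/(N_c\epsilon)$.

Since $c_4\ge1$, the three probabilities sum to at most $7c_4M^2/(N_c\epsilon^2)$. Outside these events, both quadratic forms have relative error at most $\epsilon$, which gives Eq. (15). ∎
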